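\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fps}[1]{\C\llbracket #1 \rrbracket}
\newcommand{\cps}[1]{\C\{#1\}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Div}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title[A single moment on Segre nondegenerate subvarieties]{A single moment detects holomorphic functions on Segre nondegenerate subvarieties}
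\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lamel and Lebl characterized the restrictions of holomorphic functions to an
irreducible Segre nondegenerate germ of multiplicity $k$ by $k-1$ identities
between averages over the Segre varieties. We show that the vanishing of a
single centered moment suffices, for any large enough exponent divisible by
$k$, and we bound the order of vanishing of this moment. The same test decides
flattening and extends to subvarieties of higher dimension. The exponent cannot
be chosen in terms of $k$ alone: for even $k$, a list of exponents valid for all
germs has at least $\lfloor k/4\rfloor$ elements, and $\lfloor k/2\rfloor$ are enough.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the following question.

\medskip

\emph{How many averages over the Segre varieties are needed to decide whether a
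real-analytic function on a real subvariety of $\C^n$ is the restriction of a
holomorphic function?}

\medskip

At a CR point the decision is made by the tangential Cauchy--Riemann equations.
At the complex tangents studied by Bishop~\cite{Bi}, their role is taken over by
the involution of Moser--Webster~\cite{MW}. Restrictions of holomorphic functions
to CR singular submanifolds were investigated by Harris~\cite{Ha} and by
Lebl--Noell--Ravisankar~\cite{LNR}; see Gong--Stolovitch~\cite{GS} for a survey of
the related normal form theory. Singular subvarieties were treated by
Lamel--Lebl~\cite{LL1}, whose theorem is our starting point.

Let $(X,0)\subset(\C^n,0)$ be an irreducible real-analytic germ of dimension $n$,
with complexification $\sX\subset\C^n_z\times\C^n_\xi$. The germ is \emph{Segre
nondegenerate} if the projection $(z,\xi)\mapsto z$ is finite on $\sX$, and the
degree $k$ of this projection is its \emph{multiplicity}. If
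$\xi^1(z),\dots,\xi^k(z)$ are the points over $z$, then the \emph{averaging operator}
\[
(\sA f)(z)=\frac1k\sum_{j=1}^k f\bigl(z,\xi^j(z)\bigr)
\]
takes real-analytic germs $f(z,\bar z)$ to holomorphic germs. The main theorem
of~\cite{LL1} says that $f|_X$ is the restriction of a holomorphic function if
and only if
\begin{equation}\label{e:LL}
\sA(f^\ell)=(\sA f)^\ell\qquad\text{for }\ell=2,\dots,k.
\end{equation}
We know of no later improvement of this criterion. In fact, fewer than $k-1$
identities of the form \eqref{e:LL} are not enough in general
(Example~\ref{x:center}). The situation changes once the moments are centered.

Our main result (Theorem~\ref{t:main}) is that there is a constant $C=C(X)$ with
the following property. For every multiple $N\ge C$ of $k$, a real-analytic
function $f$ is on $X$ the restriction of a holomorphic function if and only if
\begin{equation}\label{e:one}
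\sA\bigl((f-\sA f)^N\bigr)=0 .
\end{equation}
The exponent does not depend on $f$. One can of course combine $k$ averages into
one polynomial identity by taking the norm of $f-\sA f$. The point of
\eqref{e:one} is that only the mean and one further average are formed, and that
these complex-valued sums of powers never cancel.

The result is quantitative. Write $\ord$ for the order of vanishing at the
origin, and put
\begin{equation}\label{e:nu}
\nu(h)=\min_{1\le\ell\le k}\frac{\ord\sA(h^\ell)}{\ell}.
\end{equation}
We prove that for the same $N$ and for all convergent or formal $h$,
\[
N\,\nu(h)\le\ord\sA(h^N)\le(N+C)\,\nu(h).
\]
It follows that a holomorphic $f$ is real-valued on $X$ if and only if
$\sA((f-\bar f)^N)=0$, which replaces the $k$ flattening identities
of~\cite{LL1}. We also obtain a one-moment test on the maximally Segre
nondegenerate germs of higher dimension introduced in~\cite{LL2}.

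One would like to take $N=k$, or at least an exponent depending only on $k$. The
choice $N=k$ works for submanifolds whose complex tangent space has dimension at
most one. In general no such exponent exists. For even $k$, a list of centered
moments valid for all germs of multiplicity $k$ has at least $\lfloor k/4\rfloor$
elements, while a list of $\lfloor k/2\rfloor$ always suffices. We do not close
this gap, and we do not give an explicit value of $C(X)$. Segre nondegeneracy
cannot be dropped, as without it there is no averaging operator.

The proof is a study of the Fermat equation $g_1^N+\dots+g_k^N=0$ in the
conjugates of a germ. Over function fields such equations are handled by the
Wronskian method of Voloch~\cite{Vo} and Brownawell--Masser~\cite{BM};
non-Archimedean results of this kind are in \cite{CT,CP}. For germs there is no
product formula, and a Wronskian may be very small without being zero. In this
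respect the problem resembles Cartan's theorem on normal families~\cite{Ca} (see
\cite{EXZ} for recent work), from which we take the idea of sorting functions
into classes by the size of their Wronskians. Our Harnack inequality is a form
of Izumi's inequality~\cite{Iz}, and the choice of an extremal disc in
Lemma~\ref{l:tree} is in the spirit of Zalcman~\cite{Za}. None of these results
is used in the proof.

The paper is organized as follows. In \S\ref{s:prelim}, we attach a Berkovich
curve to $X$ and collect facts on Wronskians. In \S\ref{s:obstr}, we show that
cancellation among high powers forces some of the functions to be nearly
proportional. In \S\ref{s:avg}, we prove the main theorem. In \S\ref{s:appl}, we
treat flattening, higher dimensions and explicit exponents. In \S\ref{s:ex}, we
give examples showing what cannot be improved.

\section{Preliminaries}\label{s:prelim}

The ring $\cps X$ of real-analytic germs on $X$ is the local ring of $\sX$. It is
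a domain, finite of rank $k$ over $\cps z$, and $k\sA$ is the trace. The
completion of an analytic local domain is a domain~\cite{Na}, so $\fps X$ has
the same properties over $\fps z$.

We therefore fix an arbitrary domain $\sB$ that is finite of rank $k$ over
$R=\fps{z_1,\dots,z_n}$. We put $\sA=\frac1k\Tr$ and define $\nu$ by \eqref{e:nu}.

\subsection{A curve attached to the Segre varieties}
Let $E$ be the Galois closure of the fraction field of $\sB$ over that of $R$,
with group $G$. Let $P\in R[T]$ be the minimal polynomial of an integral
primitive element of $E$. After a linear change of coordinates, $z=(y,x)$ with
$x=(x_2,\dots,x_n)$, and $P(y,0,T)$ has distinct roots. These roots are Puiseux
series. By Hensel's lemma, $P$ then splits over $\fps{y^{1/l},x/y^M}$ for some
integers $l,M\ge1$.

Let $\kappa$ be the algebraic closure of $\C(\tau_2,\dots,\tau_n)$, with
indeterminates $\tau_i$. Let $K=\kappa((\varpi^{\R}))$ be the field of Hahn series,
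with $|\varpi|=e^{-1}$. It is algebraically closed and spherically complete, it
has residue characteristic zero, and $|K^*|=\R_{>0}$. The substitution
$x_i=\varpi\tau_i$ embeds $\fps x$ in $K$. It embeds $R$ in the ring of analytic
functions bounded by $1$ on the Berkovich disc $\mathbb D=\{|y|\le\rho\}$. Here we
take $e^{-1/M}<\rho<1$ such that the discriminant of $P$ has no zero with
$|y|=\rho$. At the point $v_0\in\mathbb D$ given by the disc $|y|\le|\varpi|$, we have
$-\log|\phi(v_0)|=\ord\phi$ for $\phi\in R$.

\begin{lemma}
$P$ is irreducible over the field of meromorphic functions on $\mathbb D$.
\end{lemma}

\begin{proof}
A monic factor has coefficients analytic on $\mathbb D$. On $|y|=\rho$ it is a
product of some of the linear factors found above. Its coefficients are thus
Laurent series in $y^{1/l}$ with coefficients in $\fps x$. Being analytic on
$\mathbb D$, they contain only nonnegative integer powers of $y$. So the factor
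lies in $R[T]$.
\end{proof}

Hence the normalization $Y$ of $\mathbb D$ in the extension defined by $P$ is a
connected smooth affinoid curve, and $y\colon Y\to\mathbb D$ is a Galois covering
with group $G$. Fix $v\in Y$ over $v_0$. For a meromorphic function $\phi$ on $Y$,
put $u_\phi=-\log|\phi|$.

The $k$ conjugates $g_1,\dots,g_k$ of an element $h\in\sB\setminus\{0\}$ are nonzero
analytic functions on $Y$ bounded by $1$, and $G$ permutes them transitively.
Since $k$ elements of $\kappa$ whose first $k$ power sums vanish are all zero,
\begin{equation}\label{e:nuv}
\nu(h)=\min_i u_{g_i}(v),\qquad
\ord\sA(h^N)=-\log\Bigl|\sum_i g_i(v)^N\Bigr| .
\end{equation}

Let $\mathcal T\subset\mathbb D$ be the tree spanned by $0$, the branch points and
the boundary point, and let $\Sigma=y^{-1}(\mathcal T)$. We use two standard facts.
\begin{enumerate}[(A)]
\item In residue characteristic zero, finite \'etale coverings of discs are
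trivial and those of annuli are Kummer (\cite[\S6.3]{Be}; see also
\cite[\S1.2.1]{CTT}). So $\Sigma$ is a connected finite metric graph with some
infinite rays, and $Y\setminus\Sigma$ is a disjoint union of open discs, each
mapped isomorphically onto a disc by $y$.
\item For $\phi\ne0$ the function $u_\phi$ is piecewise linear. Let $\zeta$ be a
point of $Y$ that is neither a $K$-point nor a boundary point. The directions at
$\zeta$ are the points of a complete curve over $\kappa$. The outgoing slopes of
$u_\phi$ are the orders on this curve of the \emph{reduction} of $\phi$, that is,
of the residue of $\phi/c$ with $|c|=|\phi(\zeta)|$ (see \cite{BPR,Th}). Thus the
slopes are integers with sum zero, and they all vanish if and only if the
reduction is constant.
\end{enumerate}

Cut each pendant edge of $\mathcal T$ at an interior point, and then cut repeatedly
further in, always keeping $v_0$ in the interior. The preimages of the resulting
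trees are compact connected $G$-invariant graphs $\Gamma_0\supset\Gamma_1\supset\cdots$
containing $v$. The points over the cuts form a set $\partial\Gamma_j$ of leaves,
and $\Gamma_{j+1}\subset\Gamma_j\setminus\partial\Gamma_j$. For a continuous piecewise
linear function $w$ on $\Gamma_j$, let $\sL w(\zeta)$ be the sum of its outgoing
slopes along $\Gamma_j$ at $\zeta$.

\begin{lemma}\label{l:harnack}
Suppose $w\ge0$ on $\Gamma_j$, and let
$\beta=\sum_{\zeta\notin\partial\Gamma_j}\max(\sL w(\zeta),0)$. Then
$\max_{\Gamma_j}w$, the sum $\sum_{\zeta\in\Gamma_{j+1}}|\sL w(\zeta)|$, and the
absolute values of the outgoing slopes at points of $\Gamma_{j+1}$ are at most
$C(\min_{\Gamma_{j+1}}w+\beta)$. The constant $C$ depends only on the two graphs.
\end{lemma}

\begin{proof}
Subdivide so that $\Gamma_{j+1}$ is a subgraph. Along an edge the slope increases
by at most $\beta$ in total. Let $\zeta\notin\partial\Gamma_j$ be a vertex. As $w\ge0$
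at the far end of each edge, every outgoing slope at $\zeta$ is at least
$-C(w(\zeta)+\beta)$. The sum of these slopes is at most $\beta$, so each is also
at most $C(w(\zeta)+\beta)$. Hence $w\le C(w(\zeta)+\beta)$ on the edges at $\zeta$.

The vertices outside $\partial\Gamma_j$ span a connected graph meeting every edge.
So $\max w\le C(w(\zeta)+\beta)$ for each of them. On an edge of $\Gamma_{j+1}$, the
function $w$ is at least the smaller of its two end values minus $C\beta$. The
total variation of its slope there is at most $2\beta$ plus the absolute values
of the two end slopes. The assertions follow.
\end{proof}

\subsection{Discs and divisors}
A \emph{disc over $\Gamma_j$} is an open disc $D$ inside a component of
$Y\setminus\Sigma$ that is attached to $\Gamma_j\setminus\partial\Gamma_j$. The
components themselves are the \emph{maximal} discs. Let $\zeta_D$ be the boundary
point of $D$. The \emph{path} to $D$ is the segment from $\Sigma$ to $\zeta_D$; it
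consists of the points $\zeta_{D'}$ with $D'\supseteq D$. For a function $w$ we
write $w(D)=w(\zeta_D)$, and we write $w^0$ for its value at the start of the path.

Let $e^{-d(\zeta)}$ be the radius of the point $y(\zeta)$. Then $d\ge0$, we have
$d\le d_0$ on $\Gamma_0$ for a constant $d_0$, and $d$ has slope $1$ along paths.
For $t\ge0$, let $\sD_t(D)$ be the set of discs $D'\subset D$ with $d(D')=d(D)+t$.
These discs partition the $K$-points of $D$.

A \emph{divisor} $m$ is a finite real linear combination of $K$-points of $Y$. Let
$m(D)$ be the sum of its coefficients in $D$, and let $\deg_jm$ be the sum of
$m(D)$ over the maximal discs over $\Gamma_j$. The \emph{potential} $\delta_m$ is
the continuous function that vanishes on $\Sigma$ and has slope $m(D)$ at
$\zeta_D$ in the direction of $D$. For $m=\Div\phi$ we write $m(D)=\ord_D\phi$. Then
$\delta_m=u_\phi-u_\phi^0$, and by (B),
\begin{equation}\label{e:slope}
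\sL u_\phi(\zeta)=-\sum_{\zeta_D=\zeta}\ord_D\phi,
\qquad \zeta\in\Gamma_j\setminus\partial\Gamma_j .
\end{equation}

We call $D$ \emph{$(m,A)$-admissible} if $\delta_m<A$ on the path to $D$. Suppose
$m\ge0$ on all admissible discs. Then $m(D')\le m(D)$ for admissible
$D'\subset D$, because the $K$-points of $D\setminus D'$ are partitioned by discs
whose boundary points lie on the path to $D'$.

\subsection{Wronskians}
Let $\partial=d/dy$, and let $W$ denote the Wronskian with respect to $\partial$.

\begin{lemma}\label{l:wronsk}
Let $\zeta$ be as in \textup{(B)}, and let $r=e^{-d(\zeta)}$. For meromorphic
$f_1,\dots,f_s$ we have, in the norm at $\zeta$,
\[
r^{\binom s2}|W(f_1,\dots,f_s)|=\prod_{i=1}^s\dist\bigl(f_i,\Span_K(f_1,\dots,f_{i-1})\bigr).
\]
\end{lemma}

\begin{proof}
By (A), $\zeta$ bounds a disc on which $y$ is a coordinate, so
$r|\partial f|\le|f|$. Let $y(\zeta)$ be given by the disc $|y-b|\le|c|$. Then
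$c\partial$ induces on the residue field at $\zeta$ the derivative with respect to
the residue of $(y-b)/c$, and the constants of this derivation are $\kappa$.

We may assume that the $f_i$ are linearly independent. The distances are
attained, as $K$ is spherically complete. After a triangular substitution, each
$|f_i|$ and each distance equals $1$. The residues of the $f_i$ are then linearly
independent over $\kappa$, so their Wronskian is not zero.
\end{proof}

Let $g_1,\dots,g_k$ be nonzero analytic functions on $Y$, and let $F_i=g_i^N$. For
$S\subset\{1,\dots,k\}$ put
\[
W_S=W(F_i:i\in S),\qquad \Delta_S=\frac{W_S}{\prod_{i\in S}F_i},\qquad
u_S=u_{\Delta_S},\qquad U_S=u_S+\tbinom{|S|}2d ,
\]
with $\Delta_\emptyset=1$, and with $u_S=\infty$ if $\Delta_S=0$. By
Lemma~\ref{l:wronsk}, $U_S$ is nonnegative and increases with $S$. If
$\Delta_{S\setminus i}\ne0$, the lemma also gives
\begin{equation}\label{e:dist}
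\dist\bigl(F_i,\Span_K(F_{i'}:i'\in S\setminus i)\bigr)=e^{U_{S\setminus i}-U_S}|F_i| .
\end{equation}
In particular, for $c_i\in K$,
\begin{equation}\label{e:indep}
\Bigl|\sum_{i\in S}c_iF_i\Bigr|\ge e^{-U_S}\max_{i\in S}|c_iF_i| .
\end{equation}

\begin{lemma}\label{l:jacobi}
Let $i\ne i'$ belong to $S$, and suppose that
$u_S+u_{S\setminus\{i,i'\}}>u_{S\setminus i}+u_{S\setminus i'}$ at $\zeta$. Then
$Nu_{g_i/g_{i'}}$ and $u_{S\setminus i}-u_{S\setminus i'}$ have the same slope in
every direction at $\zeta$.
\end{lemma}

\begin{proof}
Let $\phi=W_{S\setminus i}/W_{S\setminus i'}=(F_{i'}/F_i)\,\Delta_{S\setminus i}/\Delta_{S\setminus i'}$.
Jacobi's identity for Wronskians gives
\[
\frac{\partial\phi}{\phi}=\pm\frac{W_SW_{S\setminus\{i,i'\}}}{W_{S\setminus i}W_{S\setminus i'}}
=\pm\frac{\Delta_S\Delta_{S\setminus\{i,i'\}}}{\Delta_{S\setminus i}\Delta_{S\setminus i'}} .
\]
Thus $|W(1,\phi)|<|\phi|$ at $\zeta$. By Lemma~\ref{l:wronsk}, the reduction of
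$\phi$ is constant.
\end{proof}

For $B\subset\{1,\dots,k\}$, we call a disc $D$ \emph{$B$-active} if
$\ord_D(g_i/g_{i'})\ne0$ for some $i,i'\in B$.

\begin{lemma}\label{l:poles}
Let $S\subset B$ and $t>U_S(D)$. If $\sD_t(D)$ contains exactly $q$ discs that are
$B$-active, then $\ord_D\Delta_S\ge-k^2q$.
\end{lemma}

\begin{proof}
Dividing all the $g_i$ by one function does not change $\Delta_S$. So we may
replace $g_i$ by $g_i/g_{i_0}$, where $i_0\in B$. Use $y$ as the coordinate on $D$,
and choose a point $b$ in each disc of $\sD_t(D)$. For every zero or pole $b'$ of
$g_i$ in that disc, multiply $g_i$ by $((y-b)/(y-b'))^{\ord_{b'}g_i}$.

The resulting functions $\tilde g_i$, $i\in B$, have zeros and poles in $D$ only at
the $q$ points chosen in the active discs. Their Wronskian quotient is
$\tilde\Delta_S=\det(\partial^\mu\tilde F_i/\tilde F_i)$. It has poles in $D$ only at
these points, of order at most $k^2$.

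Move from $\zeta_D$ a small distance $\epsilon$ into $D$. There
$|\tilde g_i/g_i-1|\le e^{\epsilon-t}$, and so $|\tilde F_i/F_i-1|\le e^{\epsilon-t}$.
By multilinearity and Lemma~\ref{l:wronsk},
\[
r^{\binom{|S|}2}|\tilde W_S-W_S|\le e^{\epsilon-t}\prod_{i\in S}|F_i|<r^{\binom{|S|}2}|W_S| .
\]
So $|\tilde\Delta_S|=|\Delta_S|$ on an initial segment into $D$. Comparing slopes,
we get $\ord_D\Delta_S=\ord_D\tilde\Delta_S\ge-k^2q$.
\end{proof}

\section{Obstructions to cancellation}\label{s:obstr}

We want to apply Lemma~\ref{l:harnack} to the functions $u_S$, and the poles of
$\Delta_S$ are in the way. The number of poles may be far larger than $u_S$
itself. The next lemma says that a small power of a product of Wronskians serves
as an approximate common denominator.

Fix $B$ and an integer $p\ge1$. Let $\sI$ be a family of subsets of $B$ that
contains $\emptyset$, with $\Delta_T\ne0$ for $T\in\sI$. Put
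$\Pi=\prod_{T\in\sI}\Delta_T$, and for $S\in\sI$ put
\[
b_S(D)=-\ord_D(\Delta_S^p\,\Pi),\qquad
V_S=1+pU_S+\sum_{T\in\sI}U_T=1+pu_S+u_\Pi+\gamma_Sd .
\]
Here $0\le\gamma_S\le\gamma:=(p+2^k)k^2$. We have $V_S\ge1$, and the slope of $V_S$
into a disc $D$ is $\gamma_S-b_S(D)$.

\begin{lemma}\label{l:tree}
There is a number $N_1(k,p)$ such that the following holds for $N\ge N_1(k,p)$.
Suppose that every $(m,A)$-admissible disc $D$ over $\Gamma_j$ satisfies
\begin{enumerate}[\rm(a)]
\item $|\ord_D\Delta_T|\le m(D)$ for all $T\in\sI$;
\item $\sum_{T\in\sI}|\ord_D\Delta_T|\ge N$ if $D$ is $B$-active.
\end{enumerate}
Then for all these discs and all $S\in\sI$,
\[
b_S(D)\le4\gamma\,\frac{m(D)\,V_S(D)}{A-\delta_m(D)} .
\]
\end{lemma}

\begin{proof}
Let $Q$ be the supremum of $b_S(D)(A-\delta_m(D))/(m(D)V_S(D))$, taken over
$S\in\sI$ and admissible $D$ with $b_S(D)>0$. Suppose that $Q>4\gamma$.

The supremum is attained. Indeed, these discs lie along finitely many paths
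leading to poles, and within distance $A$ of $\Sigma$, since $m(D)\ge1$ by (a).
Along such a path the quotient is right-continuous, has finitely many jumps, and
tends to $0$ as $\delta_m\to A$. At a jump, the left limits of $b_S$ and $m$ are
the sums of their values on the discs with that boundary point. So one of those
discs has a quotient at least as large as the left limit.

Let $(S,D)$ realize $Q$. Write $b=b_S(D)$, $V=V_S(D)$ and $H=A-\delta_m(D)$, and put
$\theta=b/V=Q\,m(D)/H$.

We claim that $b<2\gamma$. For small $t>0$, some $D'\in\sD_t(D)$ has $b_S(D')=b$
and $m(D')=m(D)$. If $b\ge2\gamma$, then passing from $D$ to $D'$ lowers $V$ by at
least $tb/2$, and it lowers $H$ by $t\,m(D)$. Since $b/(2V)>m(D)/H$, the quotient
increases, which is impossible.

Hence $\theta V<2\gamma$ and $m(D)V=bH/Q<H/2$. It follows that for $t\le V$ all
the discs $D'\in\sD_t(D)$ are admissible, with $A-\delta_m(D')\ge H/2$. By the
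definition of $Q$,
\[
b_T(D')\le2\theta\,\frac{m(D')}{m(D)}\,V_T(D'),\qquad T\in\sI .
\]
Let $M_T(t)$ be the supremum of $V_T$ over $\sD_t(D)$. The positive parts of the
numbers $b_T(D')$, $D'\in\sD_t(D)$, add up to at most $2\theta M_T(t)$. The numbers
themselves add up to $b_T(D)$. So their negative parts add up to at most
$2\theta M_T(t)+|b_T(D)|$. Since $V_T(D)\le(p+1)V$, we obtain
\[
M_T(t)\le(p+1)V+\int_0^t\bigl(\gamma+2\theta M_T(s)+|b_T(D)|\bigr)\,ds .
\]
Gronwall's inequality gives $M_T(V)\le e^{4\gamma}(p+1+\gamma+|b_T(D)|)V$. Therefore
\begin{equation}\label{e:gronwall}
\sum_{D'\in\sD_V(D)}|b_T(D')|\le4\theta M_T(V)+|b_T(D)|\le C_1\bigl(1+|b_T(D)|\bigr),
\end{equation}
where $C_1$ depends only on $k$ and $p$.

Let $q$ be the number of $B$-active discs in $\sD_V(D)$. Since $V>U_T(D)$,
Lemma~\ref{l:poles} gives $\ord_D\Delta_T\ge-k^2q$ for all $T\in\sI$. On the other
hand, $b>0$ means that
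\[
p\ord_D\Delta_S+\sum_{T\in\sI}\ord_D\Delta_T<0 .
\]
Thus $q\ge1$ and $|\ord_D\Delta_T|\le\gamma q$, and so $|b_T(D)|\le\gamma^2q$. Finally,
$p\ord_{D'}\Delta_T=b_\emptyset(D')-b_T(D')$, so (b) and \eqref{e:gronwall} yield
\[
Nq\le\sum_{D'\in\sD_V(D)}\sum_{T\in\sI}|\ord_{D'}\Delta_T|\le2^{k+1}C_1(1+\gamma^2)\,q .
\]
This is false for large $N$.
\end{proof}

We now consider a sequence of data $(N,g_1,\dots,g_k)$ on the fixed curve $Y$, with
$N\to\infty$. We suppress the index and pass to subsequences freely. The letters
$c$ and $C$ denote positive constants independent of the index.

\begin{defn}
A nonempty set $B$ \emph{cancels at level $A$} if
\[
\Bigl|\sum_{i\in B}F_i(v)\Bigr|\le e^{-cA}\max_{i\in B}|F_i(v)|
\]
for some $c>0$. A divisor $m$ \emph{controls $B$ at level $A$ over $\Gamma_j$} if
$\ord_D\Delta_S\ge-m(D)$ for every $(m,A)$-admissible disc $D$ over $\Gamma_j$ and
every $S\subset B$ with $u_S(D)<A$.
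\end{defn}

Taking $S=\emptyset$ shows that such an $m$ is nonnegative on admissible discs.
Also, $\min(u_S,A)+\delta_m$ is nondecreasing along the path to an admissible disc.

\begin{prop}\label{p:descent}
Let $A\to\infty$. Suppose that $B$ cancels at level $A$, and that $B$ is controlled
at level $A$ over $\Gamma_j$ by a divisor $m$ with $\deg_jm=o(A)$. Then, along a
subsequence, some $B'\subset B$ cancels at level $A$ and satisfies one of the
following.
\begin{enumerate}[\rm(i)]
\item The quotients $g_i/g_{i'}$, $i,i'\in B'$, have constant reduction at every
point of $\Gamma_{j+2}$.
\item For some $T\subset B'$, the numbers $a=1+U_T(v)$ satisfy $a\to\infty$ and
$a=o(A)$, and $B'$ is controlled at level $a$ over $\Gamma_{j+2}$ by a divisor $m'$
with $\deg_{j+2}m'=o(a)$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the choice of $B'$.}
We may assume that each $S\subset B$ is either \emph{independent}, meaning
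$U_S(v)=o(A)$, or \emph{dependent}, meaning $U_S(v)\ge cA$. Subsets of independent
sets are independent. Call the minimal dependent sets \emph{circuits}, and take
the equivalence relation on $B$ generated by lying in a common circuit. Let $B'$
be the class of an index at which $\Lambda=\max_{i\in B}|F_i(v)|$ is attained.

Choose a maximal independent set $I\subset B$. Every $i\in B\setminus I$ lies in a
circuit contained in $I\cup\{i\}$. By \eqref{e:dist}, in the norm at $v$, each $F_i$
is thus within $e^{-cA}\Lambda$ of the span of those $F_{i'}$ for which $i'\in I$ is
equivalent to $i$. So $\sum_{B'}F_i$ and $\sum_{B\setminus B'}F_i$ are within
$e^{-cA}\Lambda$ of linear combinations $P_1$ and $P_2$ of the $F_i$ indexed by
$I\cap B'$ and $I\setminus B'$, respectively. Since $B$ cancels,
$|P_1+P_2|\le e^{-cA}\Lambda$. By \eqref{e:indep}, $|P_1|\le e^{-cA+o(A)}\Lambda$.
Hence $B'$ cancels at level $A$.

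From now on, $\sI$ is the family of independent subsets of $B'$, and
\[
a=1+\max_{T\in\sI}U_T(v)=o(A).
\]

\emph{Step 2: the hypotheses of Lemma~\ref{l:tree}.}
For $S\subset B'$, apply Lemma~\ref{l:harnack} to $w=\min(u_S,A)+k^2d_0\ge0$ on
$\Gamma_j$. Where $u_S\ge A$, the function $w$ is maximal, so $\sL w\le0$. Where
$u_S<A$, we have $\sL w(\zeta)\le\sum_{\zeta_D=\zeta}m(D)$ by \eqref{e:slope}. Thus
$\beta\le\deg_jm=o(A)$.

For $T\in\sI$ we conclude that $u_T=o(A)$ uniformly on $\Gamma_j$, and that
$\deg_{j+1}\Div\Delta_T=o(A)$. For dependent $S$ we conclude that $u_S\ge c_1A$ on
$\Gamma_{j+1}$, with a constant $0<c_1\le1$. Put
\[
m^*=\sum_{T\in\sI}(m+\Div\Delta_T),\qquad \delta^*=\delta_{m^*},\qquad A^*=c_1A/5 .
\]
Then $\deg_{j+1}m^*=o(A)$.

Follow the path to an $(m^*,A^*)$-admissible disc over $\Gamma_{j+1}$. As long as
$\delta_m<A$ and $u_T<A$ for all $T\in\sI$, each summand of $m^*$ is nonnegative on
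the discs of the path. The potentials $\delta_m+u_T-u_T^0$ of the summands then
lie in $[0,\delta^*]$. As $\emptyset\in\sI$, we get
\[
0\le\delta_m\le\delta^*<A^*,\qquad |u_T-u_T^0|\le\delta^* .
\]
So the conditions $\delta_m<A$ and $u_T<A$ hold on the whole path. This gives (a)
for $m^*$. It also gives
\begin{equation}\label{e:dep}
u_S\ge5A^*-\delta^*\qquad\text{for dependent }S\subset B' .
\end{equation}
If $i\ne i'$ lie in a circuit $S\subset B'$, then on the whole path
\begin{equation}\label{e:margin}
u_S+u_{S\setminus\{i,i'\}}-u_{S\setminus i}-u_{S\setminus i'}\ge5A^*-4\delta^*-o(A)>0 .
\end{equation}
If $D$ is $B'$-active, then $\ord_D(g_i/g_{i'})\ne0$ for some $i,i'$ in a common
circuit $S\subset B'$. Lemma~\ref{l:jacobi} gives
$|\ord_D\Delta_{S\setminus i}-\ord_D\Delta_{S\setminus i'}|\ge N$, which proves (b).

Thus for each fixed $p$, Lemma~\ref{l:tree} applies to $B'$, $\sI$, $m^*$ and $A^*$
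over $\Gamma_{j+1}$, for all late terms of the sequence.

\emph{Step 3: estimates on the graph.}
For $S\in\sI$, let $w_S=1+pu_S+u_\Pi+\gamma_Sd_0$, so that $w_S\ge V_S$ on
$\Gamma_{j+1}$. By \eqref{e:slope}, $\sL w_S(\zeta)=\sum_{\zeta_D=\zeta}b_S(D)$. By
Lemma~\ref{l:tree}, the number $\beta$ for $w_S$ on $\Gamma_{j+1}$ satisfies
\[
\beta\le4\gamma\,\frac{\deg_{j+1}m^*}{A^*}\,\max w_S=o(\max w_S).
\]
So $\beta$ can be absorbed in Lemma~\ref{l:harnack}. For late terms, $\max w_S$, the
sum of $|\sL w_S|$ over $\Gamma_{j+2}$, and the slopes of $w_S$ along the graph at
points of $\Gamma_{j+2}$ are all at most $Cw_S(v)$ in absolute value. The function
$w_\emptyset$ does not depend on $p$, and we obtain
\begin{equation}\label{e:Pi}
u_\Pi\le Ca\ \text{ on }\Gamma_{j+1},\qquad \deg_{j+2}\Div\Pi\le Ca ,
\end{equation}
with $C$ independent of $p$.

Suppose that $a$ is bounded, and take $p=1$. Then the functions $w_S$ are bounded.
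For maximal discs, Lemma~\ref{l:tree} gives $b_S(D)\le o(1)$, so the integers
$b_S(D)$ are nonpositive. Their sum at a point of $\Gamma_{j+2}$ is $\sL w_S$, which
is bounded. Hence the slopes of $u_S=w_S-w_\emptyset+\text{const}$ are bounded in
all directions at all points of $\Gamma_{j+2}$. Let $i,i'$ lie in a common circuit
in $B'$. By \eqref{e:margin} and Lemma~\ref{l:jacobi}, the slopes of
$u_{g_i/g_{i'}}$ at these points are $O(1/N)$. They are integers, so they
eventually vanish. This gives (i).

\emph{Step 4: the new divisor.}
Suppose now that $a\to\infty$, and fix $p$. Consider discs $D$ over $\Gamma_{j+2}$
such that on the path to $D$,
\begin{equation}\label{e:region}
\delta^*<\frac{A^*}{16\gamma^2}\qquad\text{and}\qquad u_\Pi<u_\Pi^0+pa .
\end{equation}
Let $S\subset B'$ satisfy $u_S(D)<a$. By \eqref{e:dep}, $S\in\sI$. By \eqref{e:Pi},
\[
V_S(D)\le C_p\,a+\gamma\,(d(D)-d^0)
\]
for a constant $C_p\ge\gamma$ depending on $p$. As $m^*$ is nonincreasing along the
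path, we have $m^*(D)(d(D)-d^0)\le\delta^*(D)$. Lemma~\ref{l:tree} therefore gives
\[
b_S(D)\le\frac{8\gamma}{A^*}\bigl(C_p\,a\,m^*(D)+\gamma\,\delta^*(D)\bigr)
\le\frac\lambda2\,m^*(D)+\frac12,\qquad \lambda:=\frac{16\gamma C_p\,a}{A^*}.
\]
Since $b_S(D)$ is an integer, $b_S(D)\le\lambda m^*(D)$. Dividing by $p$, we find
\begin{equation}\label{e:new}
\ord_D\Delta_S+\tfrac1p\ord_D\Pi+\lambda\,m^*(D)\ge0 .
\end{equation}

Put $m'=\frac1p\Div\Pi+2\lambda m^*$. Integrate \eqref{e:new} with $S=\emptyset$ along
a path. As long as \eqref{e:region} holds, we get
\[
\delta_{m'}\ge\lambda\delta^*\qquad\text{and}\qquad\delta_{m'}\ge\tfrac1p(u_\Pi-u_\Pi^0).
\]
At the first point where \eqref{e:region} fails, this forces $\delta_{m'}\ge a$. So
every $(m',a)$-admissible disc satisfies \eqref{e:region}. By \eqref{e:new}, $m'$
controls $B'$ at level $a$ over $\Gamma_{j+2}$. Moreover, by \eqref{e:Pi},
\[
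0\le\deg_{j+2}m'\le Ca/p+2\lambda\deg_{j+1}m^*=Ca/p+o(a).
\]
For each fixed $p$ this holds for all late terms, and $C$ does not depend on $p$.
Letting $p\to\infty$ slowly enough along the sequence gives (ii).
\end{proof}

\section{The averaging operator}\label{s:avg}

Proposition~\ref{p:descent} does not use that the $g_i$ are conjugate. We now
combine it with the action of the Galois group.

\begin{thm}\label{t:alg}
Let $\sB$ be a domain, finite of rank $k$ over $\fps z$. There is a constant $C$
such that for every multiple $N\ge C$ of $k$ and every $h\in\sB\setminus\{0\}$,
\[
N\,\nu(h)\le\ord\Tr(h^N)\le(N+C)\,\nu(h)<\infty .
\]
\end{thm}

\begin{proof}
The lower bound and the finiteness of $\nu(h)$ follow from \eqref{e:nuv}. Suppose
the upper bound fails. Then for every integer $\iota\ge1$ there are a multiple
$N\ge\iota$ of $k$ and an $h\ne0$ with
\[
\ord\Tr(h^N)>(N+\iota)\,\nu(h).
\]
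The ring $\sB$ is local, and $\sA(h^\ell)(0)=h(0)^\ell$ for all $\ell$. So $h$ is not
a unit, and $\nu(h)\ge1/k$. Hence $A=\iota\,\nu(h)\to\infty$. Let $g_1,\dots,g_k$ be the
conjugates of $h$. By \eqref{e:nuv}, the set $\{1,\dots,k\}$ cancels at level $A$.

Off $\Sigma$, the function $\Delta_S$ has poles only at zeros of the $g_i$, and of
order at most $k^2$. So $m=k^2\sum_i\Div g_i$ controls $\{1,\dots,k\}$ at every
level. Choose $i$ with $u_{g_i}(v)=\nu(h)$. Lemma~\ref{l:harnack} applies to
$u_{g_i}\ge0$ on $\Gamma_0$ with $\beta=0$, and gives $\deg_1\Div g_i\le C\nu(h)$. As
$\Gamma_1$ is $G$-invariant, the same bound holds for every $i$. Thus
$\deg_1m=o(A)$.

Apply Proposition~\ref{p:descent} repeatedly. In case (ii), the set $B'$ also
cancels at the lower level $a$, so we can continue. Each new level has the form
$1+U_T(v)$ and is negligible compared with the previous one, so no set $T$ occurs
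twice. After at most $2^k+1$ applications we reach case (i). We obtain a set $B'$
and a graph $\Gamma=\Gamma_j$ such that, for late terms,
\begin{equation}\label{e:cancel}
\Bigl|\sum_{i\in B'}F_i(v)\Bigr|<\max_{i\in B'}|F_i(v)|,
\end{equation}
and such that $g_i/g_{i'}$ has constant reduction at every point of $\Gamma$ for
$i,i'\in B'$.

Fix such a term. Write $i\sim i'$ if there is a $c\in K^*$ with
$|g_i/g_{i'}-c|<|c|$ on all of $\Gamma$. This equivalence relation is $G$-invariant,
because $\Gamma$ is. Since $\Gamma$ is connected, $B'$ lies in one class $B''$. As $G$
is transitive, $|B''|$ divides $k$, and the stabilizer $G''$ of $B''$ is transitive
on $B''$.

Fix $i_0\in B'$. Sending $\sigma$ to the constant $c$ belonging to
$\sigma g_{i_0}/g_{i_0}$ defines a homomorphism
\[
G''\to K^*/\{c:|c-1|<1\},
\]
which is trivial on the stabilizer of $i_0$. The order of its image divides
$|B''|$, and hence divides $N$. Therefore $|F_i/F_{i_0}-1|<1$ at $v$ for all
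$i\in B'$. In residue characteristic zero this contradicts \eqref{e:cancel}.
\end{proof}

\begin{thm}\label{t:main}
Suppose $(X,0)\subset(\C^n,0)$ is an irreducible Segre nondegenerate germ of
dimension $n$ and multiplicity $k$. There is a constant $C=C(X)$ such that the
following holds for every multiple $N\ge C$ of $k$ and every real-analytic germ $f$.
\begin{enumerate}[\rm(i)]
\item $f|_X=0$ if and only if $\sA(f^N)=0$.
\item $f|_X$ is the restriction of a holomorphic function if and only if
\[
\sA\bigl((f-\sA f)^N\bigr)=0 .
\]
If it is not, then this moment vanishes to an order between $N\nu$ and $(N+C)\nu$,
where $\nu=\nu(f-\sA f)$.
\end{enumerate}
The same holds for formal power series $f$, with $\fps z$ in place of the
holomorphic germs.
\end{thm}

\begin{proof}
Apply Theorem~\ref{t:alg} to $\sB=\fps X\supset\cps X$. This gives (i). If $f=F$ on
$X$ with $F$ holomorphic, then $\sA f=F$. So $f|_X$ is such a restriction exactly
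when $f-\sA f$ vanishes on $X$, and (ii) follows.
\end{proof}

\section{Flattening and further applications}\label{s:appl}

Following~\cite{LL1}, a holomorphic function that is real-valued on $X$ is called
a flattening of $X$. Theorem~\ref{t:main}(i), applied to $f-\bar f$, gives the
following test.

\begin{thm}
Let $X$ and $N$ be as in Theorem~\ref{t:main}. A holomorphic germ $f$ is
real-valued on $X$ if and only if $\sA\bigl((f-\bar f)^N\bigr)=0$.
\end{thm}

Next, let $(X,0)\subset(\C^n,0)$ be irreducible of real codimension $c\le n$, and
suppose that it is \emph{maximally Segre nondegenerate} in the sense
of~\cite{LL2}: its Segre varieties have dimension $n-c$. After a linear change of
coordinates, $\xi=(\xi',\xi'')\in\C^{n-c}\times\C^c$, and the projection
$(z,\xi)\mapsto(z,\xi')$ is finite on $\sX$, say of degree $k$. Averaging over its
fibers defines an operator $\sA\colon\cps X\to\cps{z,\xi'}$. Put
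$(\sA_0f)(z)=(\sA f)(z,0)$.

\begin{thm}
In this setting there is a constant $C$ such that, for every multiple $N\ge C$ of
$k$, a real-analytic germ $f$ is on $X$ the restriction of a holomorphic function
if and only if $\sA\bigl((f-\sA_0f)^N\bigr)=0$.
\end{thm}

\begin{proof}
If $f=F(z)$ on $X$, then $\sA_0f=F$. So $f|_X$ is such a restriction exactly when
$f-\sA_0f$ vanishes on $X$. Apply Theorem~\ref{t:alg} to $\fps X$ over
$\fps{z,\xi'}$.
\end{proof}

We return to dimension $n$ and give two results with explicit exponents. The
first covers all Segre nondegenerate real-analytic surfaces in $\C^2$ that are
submanifolds.

\begin{prop}\label{p:corank}
Suppose that the germ $X$ in Theorem~\ref{t:main} is a real-analytic submanifold
whose complex tangent space at $0$ has complex dimension at most one. Then the
equivalences \textup{(i)} and \textup{(ii)} hold for every positive multiple $N$ of
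$k$.
\end{prop}

\begin{proof}
The projection of the manifold $\sX$ has corank at most one. After a linear
change, $x=(z_1,\dots,z_{n-1})$ and some function $t$ are coordinates on $\sX$, and
we can choose $t$ so that $z_n=t^k$ on $\{x=0\}$. The operator $\sA$ is linear over
$\cps x$. Modulo $(x)$, it keeps exactly the powers of $t$ divisible by $k$.

Given $h\ne0$, take its part of lowest degree in $x$, and let $c(x)t^s$ be the
lowest term in $t$ of that part. Then the part of lowest degree in $x$ of
$\sA(h^N)$ begins with $c(x)^Nz_n^{sN/k}$, which is not zero.
\end{proof}

\begin{prop}\label{p:half}
Let $X$ be as in Theorem~\ref{t:main}, with $k\ge2$. Then $f|_X$ is the restriction
of a holomorphic function if and only if $\sA\bigl((f-\sA f)^\ell\bigr)=0$ for
$2\le\ell\le k/2$ and for $\ell=k$.
\end{prop}

\begin{proof}
Let $p_\ell$ and $e_\ell$ be the power sums and the elementary symmetric functions
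of the conjugates of $h=f-\sA f$. Suppose $p_\ell=0$ for $\ell\le k/2$ and for
$\ell=k$. Then $e_\ell=0$ for $1\le\ell\le k/2$. So every term on the right of
Newton's identity $ke_k=\sum_{\ell=1}^k(-1)^{\ell-1}e_{k-\ell}\,p_\ell$ vanishes. Thus
the norm of $h$ is zero, and $h=0$ since $\cps X$ is a domain. The converse is clear.
\end{proof}

Finally, Segre nondegeneracy is necessary for any averaging operator to exist.
The argument is the local cohomology test familiar from Hochster's solid
algebras~\cite{Ho}.

\begin{prop}
Let $(X,0)\subset(\C^n,0)$ be an irreducible real-analytic germ of dimension $n$.
If there is a $\cps z$-linear map $\cps X\to\cps z$ sending $1$ to $1$, then $X$ is
Segre nondegenerate.
\end{prop}

\begin{proof}
The nonzero module $H^n_{(z)}(\cps z)$ is a direct summand of $H^n_{(z)}(\cps X)$.
The Hartshorne--Lichtenbaum theorem~\cite{Hr} says the following for an
$n$-dimensional local ring whose completion is a domain: its local cohomology
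$H^n_I$ vanishes unless $I$ is primary to the maximal ideal. So the ideal $(z)$
defines the origin in $\sX$.
\end{proof}

\section{Examples}\label{s:ex}

\begin{example}
The surface $X=\{w=\bar z^k\}\subset\C^2$ has multiplicity $k$, and
$\sA(\bar z^N)=0$ whenever $k\nmid N$. So the divisibility condition in
Theorem~\ref{t:main} is needed.
\end{example}

\begin{example}\label{x:center}
Centering is needed as well. On the same surface, with $k\ge2$, let $L$ be any set
of $k-2$ integers $\ell\ge2$. We construct an $f$ that is not the restriction of a
holomorphic function, with $\sA(f^\ell)=(\sA f)^\ell$ for $\ell\in L$.

Let $p_1=0,p_2,\dots,p_k$ be the power sums of unknowns $x_1,\dots,x_k$. Then
$\sum_j(1+x_j)^\ell-k$ is a polynomial in $p_2,\dots,p_k$ with linear part
$\sum_{i=2}^k\binom\ell ip_i$. The matrix $\bigl(\binom\ell i\bigr)$, with $\ell\in L$
and $2\le i\le k-1$, is invertible. Indeed, a polynomial of degree less than $k$
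that vanishes on $L\cup\{0,1\}$ is zero.

By the implicit function theorem, the equations $\sum_j(1+x_j)^\ell=k$, $\ell\in L$,
have a solution with $p_k=w$ and $p_i=O(w)$. The monic polynomial with these power
sums is an Eisenstein polynomial over $\cps w$. So its roots are the $k$ values of
$g(w^{1/k})$ for a convergent series $g\ne0$. The function $f=1+g(\bar z)$ has
$\sA f=1$ and $\sA(f^\ell)=1$ for $\ell\in L$, but $f\ne\sA f$ on $X$.
\end{example}

Our last result shows that for even $k\ge8$, the constant in
Theorem~\ref{t:main} cannot be bounded in terms of $k$. It also shows that the
number of exponents in Proposition~\ref{p:half} has the right order of magnitude.

We use Tougeron's implicit function theorem \cite[Ch.~III, Thm.~3.2]{To}. Let
$\Phi(x,c)=0$ be a system of $r$ analytic equations, and let $c^0(x)$ be analytic.
Let $J\subset\cps x$ be the ideal generated by the $r\times r$ minors of
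$\partial_c\Phi(x,c^0(x))$, and let $I$ be a proper ideal. If the components of
$\Phi(x,c^0(x))$ lie in $J^2I$, then there is an analytic solution $c(x)$ with
$c\equiv c^0$ modulo $JI$.

\begin{thm}
Let $k$ be even, and let $L$ be a set of fewer than $\lfloor k/4\rfloor$ integers
$\ell\ge2$. Then there are an irreducible Segre nondegenerate germ
$(X,0)\subset(\C^4,0)$ of dimension $4$ and multiplicity $k$, and a real-analytic
germ $f$, such that
\[
\sA\bigl((f-\sA f)^\ell\bigr)=0\qquad\text{for all }\ell\in L,
\]
but $f|_X$ is not the restriction of a holomorphic function.
\end{thm}

\begin{proof}
Put $q=k/2$, $L_1=L\cup\{1\}$ and $r=|L_1|$, so that $q\ge2r$. The equations
$\sum_ja_j^\ell=0$, $\ell\in L_1$, define a subset of $\C^q$ of dimension at least
$q-r\ge r$. Where the matrix $(a_j^{\ell-1})$ has rank less than $r$, all the $a_j$
are roots of one nonzero polynomial $\sum_{\ell\in L_1}\lambda_\ell t^{\ell-1}$. That
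locus therefore has dimension at most $r-1$. So we can fix a solution $a\ne0$ at
which the rank is $r$.

For $M$ prime to $q$, let $Z\subset\C^3_{u,s,t}$ be defined by
\begin{equation}\label{e:Z}
\prod_{j=1}^q(t-j\alpha)=u^M,\qquad\text{where }\alpha=u+s .
\end{equation}
On $\alpha=0$ this reads $t^q=u^M$. So $Z$ is irreducible at $0$, and it has regular
real points arbitrarily close to $0$. Let $X\subset\C^4$ be the set where
$u=z_1$ is real, $z_2=(\Im z_3)^2$, and $(z_1,\Im z_3,\Im z_4)\in Z$. Its
complexification is isomorphic to $Z\times\C^2$, and the projection is
$(u,s^2,z_3,z_4)$. Thus $X$ is irreducible and Segre nondegenerate of multiplicity
$2q=k$.

Put $w=s^2$. The local ring of $Z$ is free over $\cps{u,w}$, with basis $s^it^j$,
$i\le1$, $j<q$. Let $h_c$ be the element with coordinate vector $c$, and let
$\Phi_\ell(u,w,c)=\Tr h_c^\ell$ for $\ell\in L_1$. Define $\Phi^0$ in the same way, with
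$0$ in place of $u^M$ in \eqref{e:Z}. Then $\Phi$ and $\Phi^0$ are polynomials in $c$
whose coefficients agree modulo $\fm^M$, where $\fm=(u,w)$.

Let $\phi$ be the polynomial of degree less than $q$ with $\phi(j)=a_j$, and define
$c^0$ by $h_{c^0}=\alpha^{q-1}\phi(t/\alpha)$. The entries of $c^0$ are polynomials in
$u,w$ of degree less than $q$, and they are not all zero. On the sheet $t=j\alpha$
we have $h_{c^0}=\alpha^{q-1}a_j$. Hence $\Phi^0(u,w,c^0)=0$.

Over any point $(u,w)\ne0$ there is a value of $s$ with $\alpha\ne0$. The $q$ points
$(s,j\alpha)$ of the fiber are then distinct and have equal multiplicities. Vary
$h_c$ by the idempotents of the fiber algebra at these points. By the choice of
$a$, we see that $\partial_c\Phi^0(u,w,c^0)$ has rank $r$. So its minors generate an
ideal containing $\fm^b$, for some $b$ independent of $M$.

Choose $M\ge2b+q$. By Nakayama's lemma, the ideal $J$ of $\Phi$ also contains
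$\fm^b$. The components of $\Phi(u,w,c^0)$ lie in $\fm^M\subset J^2\fm^q$. Tougeron's
theorem gives a solution $c\equiv c^0$ modulo $\fm^q$, and in particular $c\ne0$.
The function $f=h_c$ is nonzero on $X$, and $\sA(f^\ell)=0$ for $\ell\in L_1$. Since
$\sA f=0$, it is not the restriction of a holomorphic function.
\end{proof}

\end{document}
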